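\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{On the Grothendieck--Serre conjecture\\ without the semi-local hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth quasi-projective scheme over a field or a Dedekind domain, and let $E$ be
a principal bundle under a reductive $X$-group scheme. We prove that every rational section of
$E$ is the value at $t=0$ of a section defined on $\Pro^1\times X$ outside a divisor which is
finite and flat over the whole of $X$. This is a global form of Panin's homotopy theorem.
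It extends the unramified case of the Grothendieck--Serre conjecture from semi-local rings to
all LG-rings. It also shows that a generically trivial bundle on a smooth quasi-projective
variety over a number field, or over any field with a discrete valuation, is trivial on a
single Zariski open set containing all rational points.
\end{abstract}

\section{Introduction}

A group scheme is \emph{reductive} when it is smooth and affine over its base and its geometric
fibres are connected reductive groups. Throughout, $\Lambda$ denotes a field or a Dedekind
domain. Rings are commutative and, with the exception of one auxiliary ring in
Lemma~\ref{Dilation}, Noetherian.

The conjecture of Grothendieck and Serre predicts that a principal bundle under a reductive
group scheme over a regular local ring is trivial as soon as it has a section over the fraction
field. For regular semi-local domains containing a field it was proved by Fedorov and Panin
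\cite{FP} and by Panin \cite{Pa1,Pa2}. After work of \v{C}esnavi\v{c}ius \cite{C1},
\v{C}esnavi\v{c}ius--Fedorov \cite{CF} and others, F.~Liu \cite{Liu} recently proved it for all
semi-local rings which are flat over $\Lambda$ with geometrically regular fibres. For some
ramified cases see \cite{Gu2,Tu}.

The geometric core of Panin's proof is \cite[Thm.~1.1]{Pa1}. It concerns a semi-local ring $A$
of a smooth variety over a finite field and a simply connected group. It realizes a generically
trivial bundle over $A$ as the value at $t=0$ of a bundle over $A[t]$ which is trivial over
$A[t]_h$ for some monic polynomial $h$. For a ring which is not semi-local this fails already
for $\mathrm{SL}_2$: by Quillen and Suslin, a projective $A[t]$-module which becomes free after
inverting a monic polynomial is free. We show that the theorem does become global once ``monic''
is replaced by ``primitive''. A polynomial is \emph{primitive} if its coefficients generate the
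unit ideal. Moreover, the bundle can be kept constant in $t$, and the trivialization at $t=0$
can be prescribed.

\begin{thm}\label{Main}
Let $X$ be an irreducible smooth quasi-projective $\Lambda$-scheme with function field $K$.
Let $G$ be a reductive $X$-group scheme, $E$ a principal $G$-bundle, and $s\in E(K)$.
Then there are an effective Cartier divisor $Y\subset\Pro^1_X$ and a section $s_t$ of the
pull-back of $E$ to $\Pro^1_X-Y$ such that
\begin{itemize}
\item[\rm(i)] $Y$ is finite and locally free over $X$;
\item[\rm(ii)] the point $0\in\Pro^1_K$ is not in $Y$, and $s_0=s$.
\end{itemize}
In particular, if $X=\Spec A$, then $E$ is trivial over $A[t]_h$ for a primitive $h\in A[t]$.
\end{thm}

The semi-local theorems give an open cover of $X$ with unrelated trivializations.
Theorem~\ref{Main} gives one rational curve of trivializations, without base points on $X$,
through any given rational section.

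A ring $B$ is an \emph{LG-ring} (local-global ring) if a polynomial in $B[T_1,\dots,T_n]$ takes
a unit value on $B^n$ whenever it takes a non-zero value on $(B/\mathfrak m)^n$ for every
maximal ideal $\mathfrak m$; see \cite{EG,MW,GN}. Semi-local rings are LG-rings. So is the
localization $A(t)$ of $A[t]$ at the primitive polynomials, for every ring $A$. Thus the maximal
spectrum of an LG-ring may have any dimension.

\begin{thm}\label{MainLG}
Let $R$ be a domain which is flat over $\Lambda$ with geometrically regular fibres, for instance
a regular domain containing a field. Let $G$ be a reductive $R$-group scheme and let $E$ be a
principal $G$-bundle which is trivial over the fraction field of $R$. Then $E$ is trivial over
$R(t)$. If $R$ is an LG-ring, then $E$ is trivial.
\end{thm}

Finite residue fields are allowed here. Hence the semi-local case of Theorem~\ref{MainLG} is
Liu's theorem, and it contains \cite[Thm.~1.1]{Pa1}.

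A variety over a finite field has finitely many points of bounded degree, so Panin's theorem
trivializes a bundle near all of them at once. We obtain the same conclusion over many infinite
fields, where these points may be Zariski dense.

\begin{thm}\label{MainPoints}
Let $k$ be a field which admits a non-trivial discrete valuation, for instance a global field,
a non-archimedean local field or $\mathbb C(x)$. Let $X$ be an irreducible smooth
quasi-projective $k$-variety and $E$ a generically trivial principal bundle under a reductive
$X$-group scheme. For every $m\geq1$ the bundle $E$ is trivial over an open subset of $X$ which
contains all closed points of degree at most $m$.
\end{thm}

Some hypothesis on $k$ is needed, as $\cO(1)$ on $\Pro^1_{\mathbb R}$ shows. To our knowledge,
Theorems \ref{Main}--\ref{MainPoints} are new even in characteristic zero. Condition (ii) has a
semi-local precedent in the results of Gille and Stavrova \cite{GS} on R-equivalence in equal
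characteristic. One would like to have Theorem~\ref{Main} for every regular affine $X$. By
Proposition~\ref{Descent} this would imply the ramified case of the conjecture, and we do not
prove it.

We run the geometric method over rings such as $A(t)$. For this, each choice usually made at
finitely many closed points is recast as an open condition in an affine space, and the given
rational section is followed through all the steps. The steps themselves have known semi-local
models. Equating group schemes and projecting a relative curve to the line come from
\cite{OP,PSV,Pa1}, and quasi-finite supports from \cite{CF}. Modifying a bundle on $\Pro^1$
along an \'etale divisor, after a pull-back by $t\mapsto t^m$, comes from \cite{FP,F}; see also
\cite{PS,CF}. Over a Dedekind base we follow \cite{CF} in constructing a family defined off
codimension two, and we complete it by the dilation argument of Liu \cite{Liu}.

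Here is the plan. Section~\ref{SecLG} collects facts on LG-rings. Section~\ref{SecStatements}
states two auxiliary theorems, which are proved in Sections \ref{SecPres} and \ref{SecMod}.
Section~\ref{SecFamily} constructs a basic family of bundles. Theorem~\ref{Main} is proved in
Section~\ref{SecMain}, and Theorems \ref{MainLG} and \ref{MainPoints} in Section~\ref{SecCor}.

\section{LG-rings}\label{SecLG}

By the residue fields of a ring we mean those at its maximal ideals. For a tuple of variables
$T=(T_1,\dots,T_n)$, the \emph{Nagata ring} $A(T)$ is the localization of $A[T]$ at the
primitive polynomials. Its maximal ideals are the ideals $\mathfrak mA(T)$ with $\mathfrak m$
maximal in $A$, and $A(T)(T')=A(T,T')$. Consequently an open subset of $\Aff^n_A$ maps onto
$\Spec A$ if and only if it contains $\Spec A[T]_h$ for some primitive $h$.

If $m>\deg h$, the \emph{Kronecker substitution} $T_i=t^{m^{i-1}}$ sends the monomials of $h$
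to distinct powers of $t$. So it keeps a primitive $h$ primitive. After clearing denominators,
this shows that $A(t)$ is an LG-ring. Its residue fields are infinite, and it is a regular
domain if $A$ is.

\begin{lem}\label{LG}
Let $B$ be an LG-ring.
\begin{itemize}
\item[\rm(1)] Finite $B$-algebras are LG-rings. Finite projective $B$-modules of constant rank
are free.
\item[\rm(2)] Let $U\subset\Aff^n_B$ be an open subscheme with a rational point in each closed
fibre. Then $U(B)\neq\emptyset$, and $U(B)\to U(B/I)$ is surjective for every ideal $I$.
\item[\rm(3)] Let $F_1,F_2\subset\Pro^1_B$ be disjoint closed subschemes, with $F_1$ finite over
$B$. Then some binary form of positive degree vanishes on $F_2$ and has no zeros on $F_1$.
\item[\rm(4)] If $B$ is a normal domain, every reductive $B$-group scheme is split by a finite
\'etale cover.
\end{itemize}
\end{lem}

\begin{proof}
For (1) see \cite{EG,MW}. In (2), let $P_1,\dots,P_l$ define the complement of $U$. The
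definition of an LG-ring, applied to $\sum P_i(T)T'_i$, gives a point of $U(B)$. To lift a point
of $U(B/I)$, lift it first to $u\in B^n$, choose generators $c_1,\dots,c_r$ of $I$, and apply
what was just shown to the preimage of $U$ under $(x_1,\dots,x_r)\mapsto u+\sum c_ix_i$.
Assertion (3) follows from Serre vanishing, because $\cO(1)|_{F_1}$ is trivial by (1).
In (4) there is a maximal torus by \cite{GN}. It splits over a finite \'etale cover by
\cite[X, 5.16]{SGA3}, and there the root spaces are free by (1).
\end{proof}

If the residue fields are infinite, the hypothesis of (2) only says that the closed fibres of
$U$ are non-empty. Finite residue fields are handled by the next lemma.

\begin{lem}\label{Finite}
\begin{itemize}
\item[\rm(1)] For every $M$, a ring has only finitely many primes whose residue field has at
most $M$ elements.
\item[\rm(2)] Let $k$ be a finite field, $k'=\prod k_i$ a product of field extensions with
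$\dim_kk'\leq r$, and $0\neq H\in k[t]$. If $\sharp k_i>2(r+\deg H)$ for all $i$, then
$k'=k[\theta]$ for some $\theta$ with $H(\theta)$ invertible.
\end{itemize}
\end{lem}

\begin{proof}
(1) A prime with residue field $\mathbb F_q$ contains all elements $x^q-x$. The quotient by
these elements is Noetherian of dimension at most zero.
(2) At least half of the elements of a finite field generate it over the prime field. So we can
choose generators $\theta_i\in k_i$ one after another, avoiding the roots of $H$ and the
$k$-conjugates of the earlier $\theta_j$.
\end{proof}

We use Bertini's theorem in the following form.

\begin{lem}\label{Bertini}
Over an algebraically closed field, let $V\subset\Pro^n$ be smooth and locally closed of pure
dimension $e$, let $x\in V$ be a closed point, and let $V'\subset\Pro^n-\{x\}$ be locally closed.
For $j\leq e$, a general $j$-tuple of quadrics through $x$ meets $V$ transversally and cuts $V'$
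in dimension at most $\dim V'-j$. The same holds for a general $j$-tuple of arbitrary quadrics.
\end{lem}

\begin{proof}
The quadrics through $x$ define an immersion of $\Pro^n-\{x\}$, and their differentials at $x$
are arbitrary. Now apply the usual Bertini theorem.
\end{proof}

\section{Presentations and modifications}\label{SecStatements}

Let $E$ be a principal $G$-bundle over a field $L$. For $s,s'\in E(L)$ we write $s\sim s'$ if
there is $\Gamma\in E(L(u))$, regular at $0$ and $1$, with $\Gamma(0)=s$ and $\Gamma(1)=s'$.
Any two distinct rational points of $\Pro^1$ may replace $0$ and $1$. The elements $g\sim1$ form
a subgroup of $G(L)$, and $s\sim sg$ if and only if $g\sim1$. So $\sim$ is an equivalence
relation; it is Manin's R-equivalence.

We shall use Nisnevich gluing in the following form (cf.\ \cite[Prop.~2.6]{CTO}).
\begin{itemize}
\item[$(*)$] Let $\sigma:C\to\Omega$ be \'etale and let $Z'\subset\Omega$ be a closed subscheme
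such that $\sigma^{-1}(Z')\to Z'$ is an isomorphism. Then a principal $G$-bundle on $C$ with a
section off $\sigma^{-1}(Z')$ is the pull-back of a unique principal $G$-bundle on $\Omega$ with
a section off $Z'$. The second section extends to $\Omega$ if the first one extends to $C$.
\end{itemize}

Call a closed subscheme of a smooth $\Lambda$-scheme $X$ \emph{thin} if it contains no
irreducible component of a fibre of $X\to\Spec\Lambda$. The next two theorems are proved in
Sections \ref{SecPres} and \ref{SecMod}.

\begin{thm}\label{Pres}
Let $X$ be an irreducible smooth affine $\Lambda$-scheme of relative dimension $d\geq1$ and $G$
a reductive $X$-group scheme. Let $Z_2\subset Z\subset X$ be closed subschemes, with $Z$ thin
and $Z_2$ of codimension at least two in $X$. Let $B$ be a normal LG-domain over $\Lambda$ with
infinite residue fields, and let $x\in X(B)$. Then there are a smooth $B$-curve $C$ with a
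section $\Delta$, a $\Lambda$-morphism $q:C\to X$, an open $\Omega\subset\Aff^1_B$ and an \'etale
$B$-morphism $\sigma:C\to\Omega$ such that
\begin{itemize}
\item[\rm(a)] $q\circ\Delta=x$, and $\sigma\circ\Delta$ is the zero section;
\item[\rm(b)] there is an isomorphism $(x^*G)_C\cong q^*G$ which is the identity along $\Delta$;
\item[\rm(c)] $\sigma$ maps $q^{-1}(Z)$ isomorphically onto a closed subscheme
$Z'\subset\Omega$, one has $\sigma^{-1}(Z')=q^{-1}(Z)$, and the closure of $Z'$ in $\Aff^1_B$ is
finite over $B$;
\item[\rm(d)] $q^{-1}(Z_2)$ is finite over $B$.
\end{itemize}
\end{thm}

Write $[m]$ for the endomorphism $t\mapsto t^m$ of $\Pro^1$.

\begin{thm}\label{Mod}
Let $B$ be a normal LG-domain and $G$ a reductive $B$-group scheme. Let
$W\subset Z\subset\Aff^1_B$ be closed subschemes, finite over $B$, and let $S\subset\Spec B$ be
the complement of the image of $W$. Let $Q$ be a principal $G$-bundle on $\Pro^1_B-W$ with a
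section $\tau$ off $Z$. Then there are integers $m\geq1$ and $N\geq0$, a principal $G$-bundle
$Q'$ on $(\Pro^1_B-[m]^{-1}W)\times\Aff^N$, and an open $U\subset\Aff^N_S$ such that
\begin{itemize}
\item[\rm(a)] $Q'$ coincides with the pull-back of $[m]^*Q$ outside $Y\times\Aff^N$, for a closed
subscheme $Y\subset\Pro^1_B$ disjoint from the sections $0$ and $\infty$;
\item[\rm(b)] $U$ has a $k(b)$-rational point over every $b\in S$;
\item[\rm(c)] $Q'$ has a section $\tau'$ over $\Pro^1_U$ with $\tau'(\infty)=\tau(\infty)$;
\item[\rm(d)] for every point of $U$ with values in a field $L$ such that $0\notin Z_L$, one has
$\tau'(0)\sim\tau(0)$ over $L$.
\end{itemize}
\end{thm}

If $W$ is empty, then $U$ has a $B$-point by Lemma~\ref{LG}(2). This gives the following
statement. For semi-local $B$ its first assertion is contained in \cite{PS,CF}.

\begin{cor}\label{Line}
Let $B$ be a normal LG-domain with fraction field $L$, and $G$ a reductive $B$-group scheme.
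Let $Q$ be a principal $G$-bundle on $\Pro^1_B$ with a section $\tau$ off a $B$-finite closed
subscheme $Z\subset\Aff^1_B$. Then $Q|_{t=0}$ has a section $e$ over $B$. If $0\notin Z_L$, one
can choose $e$ with $e\sim\tau(0)$ over $L$.
\end{cor}

\section{Proof of Theorem \ref{Pres}}\label{SecPres}

In the next two lemmas $C$ is a smooth affine $B$-curve, $F\subset C$ is a closed subscheme
which is finite over $B$, and $\Delta\subset F$ is a section.

\begin{lem}\label{Equate}
Let $B$ be a normal LG-domain with infinite residue fields. Let $\mathcal G$ be a reductive
$C$-group scheme and $G=\Delta^*\mathcal G$. There is an \'etale morphism $C'\to C$, with $C'$
affine, such that $F\times_CC'$ is finite over $B$, the section $\Delta$ lifts to a section
$\Delta'$ of $C'$, and there is an isomorphism $G_{C'}\cong\mathcal G_{C'}$ which is the
identity along $\Delta'$.
\end{lem}

\begin{proof}
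We may take $C$ connected. The scheme $\mathrm{Isom}(G_C,\mathcal G)$ is a principal
$G^{\rm ad}$-bundle over an \'etale locally constant $C$-scheme \cite[XXIV, \S1]{SGA3}. As $C$ is
normal, the connected components of the latter are finite over $C$ \cite[X, 5.14]{SGA3}.
Replace $C$ by the component to which the identity of $G$ lifts $\Delta$, and $F$ by its
preimage. We then have a principal $G^{\rm ad}$-bundle $P$ over $C$ with a section $\delta$ over
$\Delta$, and sections of $P$ give isomorphisms of the two groups.

By \cite{Li}, $G^{\rm ad}$ is open and fibrewise dense in a smooth projective $B$-scheme to which
the translations extend and whose geometric fibres are the wonderful compactifications. The
anticanonical bundles of these fibres are ample \cite[\S6.1]{BK}. Twisting by $P$ therefore
gives a closed subscheme $\bar P\subset\Pro^n_C$ in which $P$ is open and fibrewise dense.
Let $e$ be its relative dimension.

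Choose generators $f_1,\dots,f_l$ of the module of quadratic forms on $\Pro^n_C$ vanishing on
$\delta$. At a point $y\in\Delta$ they span the quadrics through $\delta(y)$, and at any other
point they span all quadrics. The $e$-tuples of linear combinations of the $f_i$ are
parametrized by $\Aff^{el}_C$. Let $U$ be the set of those tuples whose zero locus, in the
corresponding fibre, misses $\bar P-P$ and meets $P$ transversally. It is open since $\bar P$ is
proper, and it has non-empty fibres by Lemma~\ref{Bertini}. By Lemma~\ref{LG}, $U$ has a section
over $F$. Extend it to a section of $\Aff^{el}_C$ over $C$. The extension lies in $U$ over a
principal open neighborhood of $F$. Over this neighborhood the zero locus $C'\subset P$ of our
quadrics is proper and \'etale, hence finite, and it contains $\delta$.
\end{proof}

\begin{lem}\label{Project}
Let $B$ be an LG-ring and let $Z\subset C$ be a closed subscheme which contains $F$ and is
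quasi-finite over $B$. Assume that
\begin{itemize}
\item[\rm(1)] the residue fields of $B$ are infinite, or
\item[\rm(2)] $Z=F$ is locally free of rank $r$ over $B$, and at every closed point of $F$ not
on $\Delta$ the residue field has more than $2r$ elements.
\end{itemize}
Then there are an open $C'\subset C$ containing $F$, an open $\Omega\subset\Aff^1_B$ and an
\'etale $B$-morphism $\sigma:C'\to\Omega$ with $\sigma\circ\Delta=0$, which maps $Z\cap C'$
isomorphically onto a closed subscheme $Z'\subset\Omega$. Moreover
$\sigma^{-1}(Z')=Z\cap C'$, and the closure of $Z'$ in $\Aff^1_B$ is finite over $B$.
\end{lem}

\begin{proof}
By Zariski's main theorem there is a finite $B$-subalgebra $\cO(\bar Z)\subset\cO(Z)$ such that
$Z\to\bar Z$ is an open immersion. In case (2) take $\bar Z=F$. Let
$\sigma_1,\dots,\sigma_l\in\cO(C)$ consist of generators of the ideal of $Z$ and of lifts of
module generators of $\cO(\bar Z)$. In case (2) add lifts of module generators of
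$\cO(C)/I_F^2$. Every linear combination $\sigma$ of the $\sigma_i$ induces a function
$\bar\sigma$ on $\bar Z$. Consider the following conditions on its coefficients:
\begin{itemize}
\item[$(\alpha)$] $d\sigma\in\Omega^1_{C/B}$ has no zeros on $F$;
\item[$(\beta)$] the diagonal $F\to F\times_{\Aff^1}\bar Z$ is surjective.
\end{itemize}
Condition $(\alpha)$ is open on $\Aff^l_B$ because $F$ is finite. Where it holds, $\bar\sigma$ is
unramified along $F$, so the diagonal in $(\beta)$ is an open immersion. Its complement is finite
over the parameter space. Hence the two conditions define an open $U\subset\Aff^l_B$.

The $\sigma_i$ separate the points of each geometric fibre of $\bar Z$, and their differentials
generate $\Omega^1_{C/B}$ along $Z$. So all fibres of $U$ are non-empty. Suppose that we are in
case (2) and that $k$ is a finite residue field of $B$. Then the first-order jets of $\sigma$ at
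the points of $F_k$ can be prescribed. Take the value $0$ at $\Delta$, the values given by
Lemma~\ref{Finite}(2) with $H=t$ at the other points, and non-zero derivatives everywhere. This
gives a $k$-point of $U$. In both cases Lemma~\ref{LG}(2) yields a function $\sigma$ satisfying
$(\alpha)$ and $(\beta)$. Subtracting a constant, we get $\sigma\circ\Delta=0$.

The morphism $\bar\sigma:\bar Z\to\Aff^1_B$ is finite. Its geometric fibre over a point of
$\sigma(F)$ is a single reduced point, which lies in $F$. By Nakayama's lemma $\bar\sigma$ is a
closed immersion over an open neighborhood $\Omega$ of $\sigma(F)$. Let $C_1\subset C$ be the
\'etale locus of $\sigma$. Shrinking $\Omega$, we may assume that
$\bar\sigma^{-1}(\Omega)\subset Z\cap C_1$. Let $Z'\subset\Omega$ be the image of
$\bar\sigma^{-1}(\Omega)$. The separated \'etale morphism $C_1\cap\sigma^{-1}(Z')\to Z'$ has a
section, so its source is a disjoint union $\bar\sigma^{-1}(\Omega)\sqcup Z''$. Put
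$C'=(C_1\cap\sigma^{-1}(\Omega))-Z''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pres}]
Embed $X$ as a closed subscheme of $\Aff^n_\Lambda$, and let $\bar Z$ and $\bar Z_2$ be the
closures in $\Pro^n_\Lambda$. An integral projective $\Lambda$-scheme either lies in a closed
fibre or is flat, and in the second case all its fibres have the same dimension. So the fibres
of $\bar Z$ have dimension at most $d-1$. The fibres of $\bar Z_2-Z_2$ have dimension at most
$d-2$. Indeed, the flat components of $\bar Z_2$ have relative dimension at most $d-2$, while the
other components have dimension at most $d-1$ and are not contained in the hyperplane at
infinity.

The $(d-1)$-tuples of quadrics through $x$ form an affine space over $B$. Denote by $L$ the zero
locus of such a tuple. We require, in the corresponding fibre, that $L\cap\bar Z$ be finite,
that $L$ miss $\bar Z_2-Z_2$, and that the quadrics meet $X$ transversally at $x$ and along
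$L\cap Z_2$. By properness these conditions together are open, and by Lemma~\ref{Bertini} they
can be met in every geometric fibre. So Lemma~\ref{LG}(2) gives such a tuple over $B$.

The closed subscheme $F=x\cup(L\cap(Z_2)_B)$ of the affine scheme $L\cap X_B$ is proper and
quasi-finite over $B$, hence finite. It has a principal open neighborhood $C$ which is a smooth
$B$-curve. Let $\Delta=x$, and let $q:C\to X$ be the projection. Apply Lemma~\ref{Equate} to
$q^*G$, and replace $C$, $\Delta$, $F$ by $C'$, $\Delta'$, $F\times_CC'$. This gives (b). Then
apply Lemma~\ref{Project}(1) to $F\subset F\cup q^{-1}(Z)$. Its conclusion passes to the closed
subscheme $q^{-1}(Z)$, which gives (a) and (c). Finally, (d) holds because $q^{-1}(Z_2)$ is
closed in $F$.
\end{proof}

\section{Proof of Theorem \ref{Mod}}\label{SecMod}

We need two known facts about a reductive group $G$.
\begin{itemize}
\item[(P1)] Over a field $k$, a generically trivial principal $G$-bundle on $\Pro^1_k$ reduces to
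a split subtorus of $G$. It is thus of the form $\lambda_*\cO(1)$ for a cocharacter $\lambda$
of $G$ defined over $k$. See \cite{Gi} and \cite[\S6]{C2}.
\item[(P2)] Over a local ring, a principal $G$-bundle on $\Pro^1$ which is trivial on the closed
fibre is pulled back from the base \cite[Prop.~3.1]{CF}.
\end{itemize}
We may assume that $S\neq\emptyset$. Let $\nu$ be the order of the kernel of the central isogeny
$G^{\rm sc}\times\rad(G)\to G$.

\medskip
\emph{Step (i): the divisor $Y$.}
Let $B'$ be a finite \'etale $B$-algebra of rank $n_0>0$ which splits $G$. Let $h\in B[t]$ be a
monic polynomial, of degree $e$, vanishing on $Z$ and on the zero section. Put
$c=2n_0(1+e\nu)$ and choose $n\geq1$ with $2^n>cn$. Monic separable polynomials of degree $n$
exist over every field. So, by Lemmas \ref{LG} and \ref{Finite}(1), there is a monic separable
$P\in B'[y]$ of degree $n$ which is irreducible over every residue field of $B'$ with at most
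$cn$ elements.

The algebra $B''=B'[y]/(P)$ is \'etale and free of rank $r=nn_0$ over $B$. Put $m=\nu r$. All
residue fields of $B''$ have more than $cn=2(r+em)$ elements. The conditions that $\theta$
generate $B''$ over $B$ and that $h(\theta^m)$ be invertible define an open subscheme of the
affine space attached to the $B$-module $B''$. Its fibres are non-empty, and over finite residue
fields they have rational points by Lemma~\ref{Finite}(2). So such a $\theta\in B''$ exists. It
embeds $Y=\Spec B''$ into $\Aff^1_B$ as a divisor of degree $r$, disjoint from $0$ and from
$[m]^{-1}Z$. The completion of $\Aff^1_B$ along $Y$ is $\Spec B''[[z]]$, with $t=\theta+z$.

\medskip
\emph{Step (ii): the central part.}
For $b\in S$ the bundle $Q_b$ on $\Pro^1_{k(b)}$ is generically trivial. Write
$Q_b\cong(\lambda_b)_*\cO(1)$ by (P1). Then $\nu\lambda_b=\lambda'_b+\mu_b$, where $\lambda'_b$
comes from $G^{\rm sc}$ and $\mu_b$ from $\rad(G)$, both over $k(b)$. Since $B$ is normal, the
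cocharacter $\mu_b$ at the generic point extends to a cocharacter $\mu$ of $\rad(G)$ over $B$.
We have $\mu_b=\mu|_b$ for all $b\in S$. Indeed, $\rad(G)\to G/G^{\rm der}$ is an isogeny, and
the image of $\lambda_b$ in $G/G^{\rm der}$ is the degree of the torus bundle induced by $Q_b$,
which is locally constant.

Let $Q_1$ be the twist of $[m]^*Q$ by the central bundle $\mu_*\cO(-Y)$. It coincides with
$[m]^*Q$ off $Y$, and it has a section $\varepsilon$ over $B''[[z]]$. Since $m=\nu r$,
\begin{equation}\label{Fibre}
(Q_1)_b\cong(\lambda'_b)_*\cO(Y_b)\qquad(b\in S).
\end{equation}

\emph{Step (iii): the parameter spaces.}
Fix a splitting of $G_{B''}$, with root subgroups $x_\alpha$. Fix a sequence
$\alpha_1,\alpha_2,\dots$ in which each root occurs infinitely often. Let $V_j$ be the affine
space over $B$ of all tuples $(a_1,\dots,a_j)$ with $a_i\in\bigoplus_{|l|\leq j}B''z^l$. To
such a tuple we attach the loop $g=x_{\alpha_1}(a_1)\cdots x_{\alpha_j}(a_j)$. This is compatible
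with the inclusions $V_j\subset V_{j+1}$. If $G$ is a torus, put $V_j=\Spec B$ and $g=1$.

Let $Q^{(j)}$ be the bundle on $(\Pro^1_B-[m]^{-1}W)\times_BV_j$ which equals $Q_1$ off $Y$ and
for which $\varepsilon g$, instead of $\varepsilon$, is a regular section on the completion along
$Y$. It exists by formal gluing \cite[Lemma~2.2.11]{BC}, and its fibres over points of $V_j$ have
the same description. Let $U_j$ be the set of points of $V_j\times_BS$ over which $Q^{(j)}$ is
trivial.

At such a point, (P2) and the section $\tau(\infty)$ show that $Q^{(j)}$ is trivial on the
projective line over a neighborhood. Thus $U_j$ is open. As $G$ is affine, a trivialization on a
relative projective line is determined by its value at $\infty$. So the local trivializations
with value $\tau(\infty)$ glue to a section $\tau'$ over $\Pro^1_{U_j}$.

\medskip
\emph{Step (iv): rational points.}
Fix $b\in S$ and put $k''=B''\otimes_Bk(b)$, a finite product of fields. By \eqref{Fibre},
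$(Q_1)_b$ has a section $\rho$ off $Y_b$ such that $\rho\,\lambda'_b(z)^{-1}=\varepsilon\gamma$
for some $\gamma\in G(k''[[z]])$. The element $g_0=\gamma\lambda'_b(z)\gamma^{-1}$ lies in the
image of $G^{\rm sc}(k''((z)))$. A split simply connected group over a field is generated by its
root subgroups. Laurent polynomials are dense in $k''((z))$, and $G(k''[[z]])$ is open in
$G(k''((z)))$. Hence the coset $g_0G(k''[[z]])$ contains the loop of a $k(b)$-point of some
$V_j$. Since $\rho=\varepsilon g_0\gamma$, the section $\rho$ trivializes $Q^{(j)}$ over this
point. So $U_j$ has a $k(b)$-point for large $j$.

The images of the $U_j$ form an increasing open cover of $S$. Therefore some $U_j$ maps onto
$S$. Its complement in $V_j$ is defined by polynomials of degree at most some $M$. So $U_j$ has a
rational point over each $b\in S$ with $\sharp k(b)>M$. By Lemma~\ref{Finite}(1) only finitely
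many points $b$ remain, and we deal with them by increasing $j$. Then $\Aff^N_B=V_j$,
$Q'=Q^{(j)}$ and $U=U_j$ satisfy (a), (b) and (c).

In the situation of (d), write $[m]^*\tau=\tau'g$ with $g\in G(L(t))$. By (a), $g$ is regular at
$0$ and at $\infty$, and $g(\infty)=1$ by (c). So $\tau(0)=\tau'(0)g(0)\sim\tau'(0)$. \qed

\section{A basic family}\label{SecFamily}

We begin with a lemma on Dedekind rings. Its proof is a weak approximation argument of a kind
that goes back to Harder.

\begin{lem}\label{Dedekind}
Let $\cO$ be a semi-local Dedekind domain with fraction field $K$, and $E$ a principal bundle
under a reductive $\cO$-group scheme $G$. For each $s\in E(K)$ there is $s_1\in E(\cO)$ with
$s_1\sim s$.
\end{lem}

\begin{proof}
By the theorem of Nisnevich and Guo \cite{Gu1}, $E$ is trivial. So let $s\in G(K)$. Let $v$ run
over the maximal ideals, with completions $\cO_v\subset K_v$ and uniformizers $\pi_v$. The Cartan
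decomposition \cite{BT,AHH} gives cocharacters $\lambda_v$ of $G_{K_v}$ with
$s\,\lambda_v(\pi_v)^{-1}\in G(\cO_v)$. This condition survives conjugation of $\lambda_v$ by
elements close to $1$. The variety of maximal tori of $G_K$ is smooth and rational
\cite[XIV, 6.1]{SGA3}, so it has weak approximation. The orbit maps from $G$ to this variety are
smooth, hence open on $K_v$-points. We may therefore assume that all $\lambda_v$ take values in
one maximal $K$-torus $T$.

The cocharacter $\lambda_v$ is defined over a finite separable extension $K'\subset K_v$ of $K$,
namely a decomposition field at $v$ of the splitting field of $T$. Choose $y\in K'^{\times}$
close to $\pi_v$ in $K_v$, and close to $1$ at all other places of $K'$ over maximal ideals of
$\cO$. Then $r_v=N_{K'/K}(\lambda_v(y))\in T(K)$ is close to $\lambda_v(\pi_v)$ at $v$ and to $1$
at the other maximal ideals. Replacing $y$ by $1+u(y-1)$ shows that $r_v\sim1$. So
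$s_1=s\prod_vr_v^{-1}$ is as required.
\end{proof}

For the rest of this section $X=\Spec A$ is irreducible and smooth over $\Lambda$, and $K$, $G$,
$E$, $s$ are as in Theorem~\ref{Main}. A \emph{parameter extension} of $X$ is a scheme
$\Spec A[T]_h$, where $T$ is a finite tuple of variables and $h$ is primitive. It is again
irreducible, smooth and affine. A parameter extension of a parameter extension is one of $X$.
When passing to a parameter extension we pull back $G$, $E$, $s$ and keep the notation. In
particular $\sim$ then refers to the new function field.

\begin{lem}\label{Thin}
After a parameter extension, $X$ has positive relative dimension and there is $s'\sim s$ which is
regular off a thin closed subscheme.
\end{lem}

\begin{proof}
Let $\Sigma_1$ be the finite set of height one primes of $A$ at which $s$ is not regular. By
Lemma~\ref{Dedekind} there is $\Gamma\in E(K(u))$, regular at $0$ and $1$, such that
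$\Gamma(0)=s$ and $\Gamma(1)$ is regular at $\Sigma_1$. Let $\Sigma_0$ be the finite set of height
one primes $\mathfrak p\notin\Sigma_1$ such that $\Gamma$ is not regular at $\mathfrak pA[u]$.
For a large integer $n$ let $a=\sum a_iT_i$ and $b=\sum b_jT'_j$, where the $a_i$ generate
$\prod_{\mathfrak p\in\Sigma_0}\mathfrak p^n$ and the $b_j$ generate
$\prod_{\mathfrak p\in\Sigma_1}\mathfrak p^n$. Put $w=a/(a+b)$ and
$s'=\Gamma(w)\in E(K(T,T'))$. The curve $\Gamma(uw)$ shows that $s'\sim s$.

We claim that $s'$ is regular at $\mathfrak pA[T,T']$ for every height one prime $\mathfrak p$.
If $\mathfrak p\in\Sigma_0$, then $w$ has valuation at least $n$ there, so $s'$ is close to the
integral point $\Gamma(0)$. If $\mathfrak p\in\Sigma_1$, then $1-w$ has valuation at least $n$,
so $s'$ is close to the integral point $\Gamma(1)$. For any other $\mathfrak p$, the element $w$
is a unit whose residue is transcendental over $k(\mathfrak p)$, and $\Gamma$ is regular at
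$\mathfrak pA[u]$. This proves the claim. The generic points of the closed fibres of
$\Spec A[T,T']$ over a Dedekind domain are among these primes, so the lemma follows.
\end{proof}

The next proposition is a global version of the partial family of \cite[Prop.~2.8]{CF}, with a
trivialization added. We denote the coordinate on its projective line by $v$.

\begin{prop}\label{Family}
After a parameter extension, $X$ has positive relative dimension and there are closed subschemes
$Z_2\subset Z\subset X$, an open $V\subset\Pro^1_X$, a principal $G$-bundle $Q$ on $V$ and a
section $\tau$ of $Q$ over $\Pro^1_{X-Z}$ such that
\begin{itemize}
\item[\rm(1)] $Z$ is thin and $Z_2$ has codimension at least two;
\item[\rm(2)] $V$ contains $\Pro^1_{X-Z_2}$ and the sections $v=0$ and $v=\infty$;
\item[\rm(3)] $Q|_{v=0}=E$ and $\tau(0)\sim s$;
\item[\rm(4)] $\tau(\infty)$ extends to a section of $Q|_{v=\infty}$ over $X$.
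\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{Thin} we may assume that $X$ has positive relative dimension and that $s$ is
regular off a thin closed subscheme $Z_0$. Let $B=A(T_0)$ with one new variable $T_0$. Apply
Theorem~\ref{Pres} to $\emptyset\subset Z_0$ and to the canonical point $x\in X(B)$. By (b) of
that theorem, $q^*E$ is a principal $G_B$-bundle. By $(*)$, the pair $(q^*E,q^*s)$ descends to a
principal $G_B$-bundle on $\Omega$ with a section off $Z'$. Along the zero section this bundle is
$E_B$. The generic point of the zero section is not in $Z'$, and the section takes the value $s$
there.

Let $\bar Z'\subset\Aff^1_B$ be the closure of $Z'$; it is finite over $B$. Gluing with the
trivial bundle on $\Pro^1_B-\bar Z'$ extends our bundle to the complement of $\bar Z'-\Omega$ in
$\Pro^1_B$. This closed set is nowhere dense in $\bar Z'$, so it has codimension at least two.
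A principal bundle under a reductive group scheme on the punctured spectrum of a two-dimensional
regular local ring extends over the closed point \cite[Thm.~6.13]{CTS}. We apply this at the
finitely many points of $\bar Z'-\Omega$ of codimension two in $\Pro^1_B$ and spread out. The
bundle then extends to $\Pro^1_B-W$, where $W\subset\bar Z'-\Omega$ is closed of codimension at
least three. The set $W$ misses $0$ and $\infty$, and its image $\Spec B-S$ has codimension at
least two.

Now apply Theorem~\ref{Mod}. Over $\Aff^N_B$ put
\[
Z_2=(\Spec B-S)\times\Aff^N,\qquad Z=\Aff^N_B-U,\qquad
V=(\Pro^1_B-[m]^{-1}W)\times\Aff^N,
\]
and let $Q=Q'$ and $\tau=\tau'$. Then (2), (3) and (4) hold over $\Aff^N_B$; for (3) use
Theorem~\ref{Mod}(d) at the generic point. The scheme $\Aff^N_B$ is the limit of the parameter
extensions $X'=\Spec A[T_0,\dots,T_N]_h$ with $h\in A[T_0]$ primitive. All our data spread out to
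one of them, with $Z$ and $Z_2$ replaced by their closures. The codimension of $Z_2$ is
unchanged. A generic point of a fibre of $X'\to\Spec\Lambda$ is the generic point of
$\Aff^N_{k(b)}$ for some $b\in\Spec B$ of codimension at most one. Such a $b$ lies in $S$, so this
generic point lies in $U$. Thus $Z$ is thin.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecMain}

The following lemma, and the graph construction in the proof of Proposition~\ref{Nagata}, are due
to Liu \cite[\S3]{Liu}, who builds on an idea of Quillen. We recall the argument.

\begin{lem}\label{Dilation}
Let $\mathcal A$ be a domain, $0\neq f\in\mathcal A$, and $G$ a reductive $\mathcal A$-group
scheme. Let $P$ be a principal $G$-bundle over $\mathcal A_f[u]$ which is trivial at $u=0$. For
large $n$, the bundle $P|_{u=f^n}$ over $\mathcal A_f$ extends to $\mathcal A$.
\end{lem}

\begin{proof}
By Milnor patching, $P$ and the trivial bundle over $\mathcal A$ glue to a bundle over
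$\mathcal A_f[u]\times_{\mathcal A_f}\mathcal A=\bigcup_n\mathcal A[u/f^n]$. It is defined over
$\mathcal A[u/f^n]$ for large $n$. Restrict it to $u/f^n=1$.
\end{proof}

\begin{prop}\label{Nagata}
In the situation of Theorem~\ref{Main} let $X=\Spec A$. Then there are a tuple of variables $T$
and a section $e\in E(A(T))$ with $e\sim s$ over $K(T)$.
\end{prop}

\begin{proof}
If $A'=A[T]_h$ is a parameter extension, then $A'(T')\subset A(T,T')$, and the fraction fields are
the same. So we may assume that we have the data of Proposition~\ref{Family}. Let $B=A(T_0)$ with
one new variable, and let $L$ be its fraction field. Apply Theorem~\ref{Pres} to $Z_2\subset Z$
and to the canonical point $x\in X(B)$. Let $F\subset\Omega$ be the union of the zero section and
$\sigma(q^{-1}(Z_2))$. It is finite over $B$.

Pull $Q$ back to the preimage $V_C\subset\Pro^1_C$ of $V$, and regard it as a principal
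$G_B$-bundle. The complement of $V_C$ lies over $q^{-1}(Z_2)\subset q^{-1}(Z)$. Hence $V_C$ is
the preimage under $\sigma$ of an open $V_\Omega\subset\Pro^1_\Omega$ which contains
$\Pro^1_{\Omega-Z'}$, $\Pro^1_{\Omega-F}$ and the sections $v=0$ and $v=\infty$. By $(*)$, the
pull-back of $(Q,\tau)$ descends to a principal $G_B$-bundle $\mathcal Q$ on $V_\Omega$ with a
section over $\Pro^1_{\Omega-Z'}$. By Proposition~\ref{Family}(4), $\mathcal Q$ is trivial along
$v=\infty$. Let $t$ be the coordinate on $\Omega$. At $t=v=0$ the bundle $\mathcal Q$ is $E_B$.
Over $L$ the section is regular at this point, with value $\tau(0)$.

By Lemma~\ref{LG}(3) there is a binary form $\Phi$ which vanishes on $\Pro^1_B-\Omega$ and has no
zeros on $F$. Its zero locus $D$ misses the zero section, so it is finite over $B$. By the same
lemma there is a form $\Psi$ which vanishes on $F$ and has no zeros on $D$. Let $H$ be its zero
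locus. Passing to powers, we may assume that $\deg\Phi=\deg\Psi$. Put
\[
\Spec\mathcal A=\Pro^1_B-H,\qquad f=\Phi/\Psi\in\mathcal A,\qquad u=1/v.
\]
For $n\geq1$ the function $f^{-n}$ is regular on $\Pro^1_B-D\subset\Omega$ and vanishes on $F$.
So its graph $v=f^{-n}$ lies in $V_\Omega$. Let $\mathcal F$ be the pull-back of $\mathcal Q$ to
$\Pro^1_B-D$ along this graph.

Since $\Spec\mathcal A_f\subset\Omega-F$, the bundle $\mathcal Q$ is defined over
$\mathcal A_f[u]$, and it is trivial at $u=0$. Its value at $u=f^n$ is the restriction of
$\mathcal F$ to $\Spec\mathcal A_f$. For large $n$ this restriction extends to $\Spec\mathcal A$,
by Lemma~\ref{Dilation}. As $D\cap H=\emptyset$, the bundle $\mathcal F$ extends to $\Pro^1_B$.

We have $\mathcal F|_{t=0}=E_B$. The bundle $\mathcal F$ has a section off the $B$-finite closed
set $D\cup Z'$. This set does not contain $0\in\Pro^1_L$, and the value of the section there is
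$\tau(0)$. The residue fields of $B$ are infinite, so by Lemma~\ref{LG}(2) there is
$a\in B^\times$ such that the section $t=a$ misses $D\cup Z'$. In the coordinate $t/(t-a)$,
Corollary~\ref{Line} applies. It gives $e\in E(B)$ with $e\sim\tau(0)\sim s$ over $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Call a rational section of $E$ on $\Aff^n_X$ \emph{free} if its domain of definition maps onto
$X$.

\emph{Step (i). There is a free section $e'(T,t)$, for some tuple $T$ and one more variable $t$,
which is regular at $t=0$ over $K(T)$ and has the value $s$ there.}

Let first $X=\Spec A$. Embed $E$ as a closed subscheme in an affine space over $A$. Take $e$ from
Proposition~\ref{Nagata} and a curve $\Gamma\in E(K(T)(u))$ with $\Gamma(0)=e$ and $\Gamma(1)=s$.
Write its coordinates as $P_i/P$, where $P_i,P\in A[T,u]$ have degree at most $l$ in $u$ and
$P(T,0)P(T,1)\neq0$. Put
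\[
c=P(T,0),\qquad w=c^2+t,\qquad e'=\Gamma(c^2/w).
\]
At $t=0$ we get $\Gamma(1)=s$. If $P=c+\sum_{j\geq1}p_ju^j$, then
\[
c^{-1}w^lP(T,c^2/w)=w^l+\sum_{j\geq1}p_jc^{2j-1}w^{l-j}.
\]
This polynomial is monic in $t$, so it is a unit in $A(T,t)$. In the same way
$c^{-1}w^lP_i(T,c^2/w)$ lies in $e_iw^l+A[T,t]$, where $e_i\in A(T)$ is the corresponding
coordinate of $e$. Hence $e'\in E(A(T,t))$, that is, $e'$ is free.

In general, let $\bar X$ be a projective closure of $X$. Choose forms $a_i$ of the same positive
degree whose common zero set on $\bar X$ is $\bar X-X$. The locus $X_1\subset\bar X\times\Aff^r$
where $\sum a_iT'_i\neq0$ is affine. It is open in $\Aff^r_X$ and maps onto $X$. Apply the affine
case to $X_1$ and include $T'$ among the variables $T$.

\emph{Step (ii). Reduction to one variable.}
Let $T=(T_1,\dots,T_n)$. Cover $X$ by finitely many affine open sets $\Spec A_j$. The section
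$e'$ is defined over $A_j[T,t]_{h_j}$ for primitive polynomials $h_j$. In an affine embedding of
$E_K$ its coordinates have the form $s_i+tR_i/R$, where the $s_i$ are the coordinates of $s$,
$R_i,R\in K[T,t]$ and $R(T,0)\neq0$. Choose $m$ larger than the degrees of $R$ and of all $h_j$,
and put
\[
s_t=e'\bigl(t,t^m,\dots,t^{m^{n-1}},t^{m^n}\bigr).
\]
The $h_j$ remain primitive, so $s_t$ is defined and free. The polynomial $R(T,0)$ becomes a
non-zero polynomial of degree less than $m^n$. Thus the image of $R$ vanishes at $0$ to order less
than $m^n$, and the image of $tR_i/R$ vanishes at $0$. So $s_t$ is regular at $0\in\Pro^1_K$, and
$s_0=s$.

\emph{Step (iii). The divisor.}
Let $Y\subset\Pro^1_X$ be the reduced complement of the domain of definition of $s_t$. Since $E$
is affine over $X$ and $\Pro^1_X$ is regular, $Y$ is an effective Cartier divisor. It contains no
fibre of $\Pro^1_X\to X$, so it is finite and locally free over $X$. The last assertion of the
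theorem follows from the first paragraph of Section~\ref{SecLG}.
\end{proof}

\section{Proofs of Theorems \ref{MainLG} and \ref{MainPoints}}\label{SecCor}

\begin{prop}\label{Descent}
Let $B$ be a normal LG-domain and $E$ a principal bundle under a reductive $B$-group scheme. If
$E$ is trivial over $B(t)$, then it is trivial over $B$.
\end{prop}

\begin{proof}
With infinite residue fields it suffices to specialize $t$. In general we first remove the
superfluous rational points by a finite \'etale cover, as in \cite[\S5]{Pa1}.

The pull-back of $E$ to $\Pro^1_B$ has a section off a divisor $Z$ which is finite and locally
free, say of degree $e$. We may assume that $Z$ contains the zero section $\Delta$. By
Lemma~\ref{LG}(3), $Z$ lies in an affine open $C_0\subset\Pro^1_B$. Choose $n\geq3$ with
$2^{n-1}>2en$. Call a point of $Z$ \emph{small} if its residue field has at most $2en$ elements.
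There are finitely many small points.

By Lemma~\ref{LG}(2) there is a monic separable $P_1\in B[y]$ of degree $n-1$, with invertible
constant term, which is irreducible at the small points of $\Delta$. By the same lemma, $yP_1$
lifts from $\Delta$ to a monic separable $P\in\cO(Z)[y]$ of degree $n$ which is irreducible at
the other small points. Lift $P$ to a monic polynomial over $C_0$, and shrink $C_0$ by inverting
its discriminant.

Let $C=\Spec\cO(C_0)[y]/(P)$ and let $F\subset C$ be the preimage of $Z$. Lift $\Delta$ to $C$ by
$y=0$. The scheme $F$ is locally free of rank $en$ over $B$, and its closed points off $\Delta$
have residue fields with more than $2en$ elements. So Lemma~\ref{Project}(2) applies. The bundle
$E_C$ has a section off $F$. By $(*)$, applied to $\sigma:C'\to\Pro^1_B$, we obtain a bundle $Q$
on $\Pro^1_B$ with $Q|_{t=0}=E$ and with a section off the $B$-finite subscheme
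$\sigma(F)\subset\Aff^1_B$. Now Corollary~\ref{Line} shows that $E$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainLG}]
The bundle $E$ has a section over $R_f$ for some $f\neq0$. By Popescu's theorem
\cite[Tag 07GC]{St}, $R$ is a filtered colimit of smooth $\Lambda$-algebras. So $G$, $E$, $f$ and
the section descend to a smooth $\Lambda$-algebra $A$. Passing to the connected component through
which $\Spec R$ factors, we may take $A$ to be a domain; clearly $f\neq0$ in $A$. By
Theorem~\ref{Main} the descended bundle is trivial over $A[t]_h$ for a primitive $h$. The image of
$h$ in $R[t]$ is primitive, so $E$ is trivial over $R(t)$. If $R$ is an LG-ring, apply
Proposition~\ref{Descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainPoints}]
Let $Y\subset\Pro^1_X$ be given by Theorem~\ref{Main}, and let $n$ be its degree. It suffices to
find a rational function $\varphi$ on $X$ which is regular at every closed point $x$ of degree at
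most $m$ and satisfies $(x,\varphi(x))\notin Y$. Indeed, $s_t$ can then be pulled back along the
graph of $\varphi$ over an open set containing these points.

Let $\mathfrak o\subset k$ be the valuation ring and $\pi$ a uniformizer. Fix distinct elements
$a_0,\dots,a_n\in\mathfrak o$, and let $\ell_0,\dots,\ell_n\in k[t]$ be the corresponding Lagrange
interpolation polynomials. On $\Aff^1_X$ the divisor $Y$ has an equation
$H(t)=\sum_jy_j\ell_j(t)$, where the $y_j$ are sections of a line bundle on $X$ without common
zeros. Choose $N\geq1$ with $\pi^{N-1}\ell_j\in\mathfrak o[t]$ for all $j$, and put
\[
M=mN(n+1),\qquad
\varphi=\frac{\sum_ja_j\pi^{Nj}y_j^M}{\sum_j\pi^{Nj}y_j^M}.
\]

Let $x$ have degree at most $m$. Extend the valuation to a valuation $w$ of $k(x)$ with
$w(\pi)=1$. Its positive values are at least $1/m$. Let $i$ be the least index for which
$w(y_i(x))$ is minimal, and normalize so that $y_i(x)=1$. Then all $y_j(x)$ are integral, and
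$w(y_j(x))\geq1/m$ for $j<i$. Therefore
\[
w\bigl(\pi^{Nj}y_j(x)^M\bigr)\geq Ni+N\qquad(j\neq i).
\]
So the denominator of $\varphi$ does not vanish at $x$, and $w(\varphi(x)-a_i)\geq N$. By the
choice of $N$, the difference $H(\varphi(x))-H(a_i)$ has positive valuation. As $H(a_i)=1$ at $x$,
we get $H(\varphi(x))\neq0$.
\end{proof}

\end{document}
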